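\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
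\newcommand{\spn}[1]{\langle #1\rangle}

\title[The Eisenbud--Goto bound for seminormal monoids]{The Eisenbud--Goto bound for seminormal monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, Secondary 13A35, 14M25, 52B20}

\begin{document}

\begin{abstract}
We prove the Eisenbud--Goto regularity conjecture for all standard graded seminormal monoid algebras, over any field, and we determine when the bound is attained. This removes the simpliciality hypothesis from a theorem of Nitsche. The proof reads local cohomology off the sublattices attached to the faces of the cone, and converts a nonzero cohomology class into a lower bound for the volume. Using Frobenius splittings, we extend the bound to weakly normal toric face rings that are connected in codimension one.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $R$ be a standard graded $k$-algebra with homogeneous maximal ideal $\fm$, multiplicity $e(R)$ and codimension $\codim R=\dim_kR_1-\dim R$. The Castelnuovo--Mumford regularity
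$\reg R=\max\{i+j\mid H^i_\fm(R)_j\neq0\}$
controls the degrees of the equations of $R$ and of all their syzygies. Eisenbud and Goto \cite{EG84} conjectured that
\begin{equation}\label{eq:EG}
\reg R\leq\delta(R):=e(R)-\codim R
\end{equation}
when $R$ is a domain and $k$ is algebraically closed. McCullough and Peeva \cite{MP18} showed that this fails in general. For monoid algebras, where $e(R)$ is the volume of a lattice polytope, the conjecture has remained open, see \cite{Stu97,BGT02,CH26}. The aim of this paper is to prove it for all seminormal monoid algebras, and so in particular for all $F$-split ones.

The inequality \eqref{eq:EG} is known for Cohen--Macaulay monoid algebras \cite{EG84}, hence for normal ones. It is also known for monomial curves \cite{GLP83}, in codimension two \cite{PS98}, and for simplicial monoids with few singularities \cite{HH03,GGG26}. Hofscheier, Katth\"an and Nill \cite{HKN18} proved its analogue for Ehrhart rings of spanning polytopes. The local cohomology and regularity of seminormal monoid algebras were investigated by Bruns, Li and R\"omer \cite{BLR06} and by De Stefani, Monta\~no and N\'u\~nez-Betancourt \cite{DMN23}. The result closest to ours is due to Nitsche \cite{Nit12}, who proved \eqref{eq:EG} for monoids that are both seminormal and simplicial. His argument decomposes the ring into monomial ideals over the polynomial ring spanned by the extremal rays, and it depends on the cone being simplicial.

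Let $A$ be a finite set generating a lattice $M$ of rank $d\geq1$, and assume that there is a homomorphism $\deg\colon M\to\Z$ equal to $1$ on $A$. Put $S=\N A$ and $C=\R_{\geq0}A$. With $\Vol$ denoting normalized volume, the codimension of $k[S]$ and the bound in \eqref{eq:EG} are
\[
c=|A|-d,\qquad \delta=\Vol(\conv A)-c.
\]
Each face $D$ of $C$ has a lattice $M_D=\Z(A\cap D)$, and the seminormalization of $S$ is
\[
S^+=\bigcup_D\,(M_D\cap\relint D).
\]
Hering and Tucker \cite{HT25} determine the $p^{-e}$-linear maps on $k[S^+]$ one lattice degree at a time, by conditions on the \emph{relatively unsaturated faces}, or RUFs. These are the faces at which the lattice drops below what the larger faces prescribe. Local cohomology can also be computed one lattice degree at a time. For $u\in C\cap M$, the RUFs decide which lattices $M_D$ contain $u$. We show that the smallest faces with this property must have large volume and that their contributions add up.

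\begin{theorem}\label{thm:vanishing}
Let $R$ be $k[S]$ or $k[S^+]$, and let $u\in C\cap M$. If $H^i_\fm(R)_{-u}\neq0$, then
\[
i-\deg u\leq\delta.
\]
Moreover, the inequality is strict if $c\geq2$ and $\delta\geq3$.
\end{theorem}

The local cohomology of $k[S^+]$ is concentrated in the degrees covered by Theorem~\ref{thm:vanishing}. This leads to our main result.

\begin{theorem}\label{thm:main}
Let $k$ be any field and let $R=k[S]$ be a standard graded seminormal monoid algebra. Then
\[
\reg R\leq e(R)-\codim R.
\]
Equality holds if and only if $\codim R=1$, or $\codim R\geq2$ and $e(R)\leq\codim R+2$. More generally, $\reg k[S^+]\leq\delta(k[S])$ whether or not $S$ is seminormal.
\end{theorem}

In particular, the toric ideal of a seminormal $S$ is generated in degrees at most $\delta+1$. Both theorems are proved in Section~\ref{sec:proofs}. We do not settle the conjecture for monoids that are not seminormal, although Theorem~\ref{thm:vanishing} shows that it can only fail there in degrees outside $-C$.

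The bound \eqref{eq:EG} is also of interest for reduced rings that are equidimensional and connected in codimension one. In Section~\ref{sec:unions} we show that for $F$-split rings it can be checked on the components.

\begin{theorem}\label{thm:unions}
Let $R$ be a standard graded $F$-split algebra over a perfect field of characteristic $p>0$. Assume that $R$ is equidimensional and connected in codimension one. If $R/\fp$ satisfies \eqref{eq:EG} for every minimal prime $\fp$, then so does $R$.
\end{theorem}

\begin{corollary}\label{cor:facerings}
Let $R$ be a standard graded toric face ring over a field $k$, whose fan is pure and connected in codimension one. If the monoid algebra of each cone is weakly normal, then $R$ satisfies \eqref{eq:EG}.
\end{corollary}

In characteristic zero, weakly normal is the same as seminormal. For Stanley--Reisner rings the corollary is a theorem of Terai \cite{Ter01}.

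The basic case to keep in mind is the following.

\begin{example}\label{ex:running}
Let $M$ have basis $b_0,\dots,b_r,w$, where $r\geq1$, $\deg b_s=1$ and $\deg w=0$, and let
\[
A=\{b_0,\ b_0+2w\}\cup\{b_s,\ b_s+w\mid 1\leq s\leq r\}.
\]
For $r=1$ this defines the projective closure of the Whitney umbrella. Let $D$ be the face spanned by $b_0$ and $b_0+2w$. The monoid $S$ consists of all lattice points of $C$ except those of $D$ with odd $w$-coordinate. So $S$ is seminormal, and $D$ is its only proper RUF. We have $d=r+2$, $c=r$ and $\Vol(\conv A)=r+2$, so $\delta=2$.

Take $u=b_0+w$. The smallest faces whose lattices contain $u$ are the $r$ faces spanned by $D$, $b_s$ and $b_s+w$. Lemma~\ref{lem:nerve} gives $H^3_\fm(k[S])_{-u}\neq0$. Thus $\reg k[S]=2$ and the bound is attained. For $r\geq2$ the ring is neither simplicial nor Cohen--Macaulay.
\end{example}

\section{Preliminaries}

\subsection{Seminormal monoids}\label{sec:monoids}
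We keep the notation of the introduction. We write $\spn X$ for the real linear span of a set $X$, and $D\vee D'$ for the smallest face of $C$ containing two faces $D$ and $D'$. The set $S^+$ is an affine monoid, $k[S^+]$ is finite over $k[S]$, and $\Z(S^+\cap D)=M_D$ for every face $D$. The ring $k[S]$ is seminormal exactly when $S=S^+$, see \cite{RR01,BLR06}.

We use the terminology of \cite[Section 3]{HT25}. A proper face $D$ is a RUF if $M_D\neq\spn D\cap\bigcap_{D'\supsetneq D}M_{D'}$. For a prime $\ell$, a face $D$ is an \emph{$\ell$-face} if $\ell$ divides $[M\cap\spn D:M_D]$. In characteristic $p>0$, the ring $k[S]$ is weakly normal exactly when $S$ is seminormal and has no $p$-faces \cite{BLR06,HT25}.

\subsection{Castelnuovo's bound used in Section \ref{sec:cohomology}}
The following estimate for top local cohomology is classical. We recall the argument, since we need it without a Cohen--Macaulay hypothesis.

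\begin{lemma}\label{lem:castelnuovo}
Let $R$ be a standard graded domain over $\CC$ of dimension $h\geq1$, and suppose that $H^h_\fm(R)_j\neq0$. Then $h+j\leq\delta(R)$. The inequality is strict if $\codim R\geq2$ and $\delta(R)\geq3$.
\end{lemma}

\begin{proof}
Write $e=e(R)$ and $c'=\codim R$. If $c'=0$, then $h+j\leq0$. So assume $c'\geq1$. For a finitely generated graded module $N$, let $a_i(N)$ be the largest degree in which $H^i_\fm(N)$ is nonzero. If $N$ has dimension $r\geq2$ and $x$ is a general linear form, there are exact sequences
\[
H^{r-1}_\fm(N/xN)_{t+1}\longrightarrow H^r_\fm(N)_t\longrightarrow H^r_\fm(N)_{t+1},
\]
so $a_r(N)+1\leq a_{r-1}(N/xN)$. Hence $h+j\leq1+a_1(R')$, where $R'$ is the quotient of $R$ by $h-1$ general linear forms.

By Bertini's theorem and the general position theorem, $\operatorname{Proj}R'$ consists of $e$ reduced points in linearly general position in $\mathbb P^{c'}$. Such points impose independent conditions on forms of degree $t$ once $e\leq tc'+1$, see \cite[Chapter III]{ACGH}. Therefore
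\[
h+j\leq\left\lceil\frac{e-1}{c'}\right\rceil=1+\left\lceil\frac{\delta(R)-1}{c'}\right\rceil.
\]
As $\delta(R)\geq1$, both assertions follow.
\end{proof}

\subsection{Lattice polytopes used in Section \ref{sec:volumes}}
A \emph{lattice polytope} will mean the convex hull $Q$ of a nonempty finite set of degree one elements of $M$. Its volume $\Vol Q$ is always normalized with respect to the lattice $M\cap\spn Q$. Thus the volume of a lattice simplex $\tau$ is the order of the quotient $\Gamma_\tau$ of $M\cap\spn\tau$ by the subgroup that the vertices generate. For a nonempty set $B\subseteq A$ and a nonzero face $D$ we abbreviate $\Vol B=\Vol(\conv B)$ and $\Vol D=\Vol(A\cap D)$. By \cite[Theorem 4.16]{Stu96},
\begin{equation}\label{eq:mult}
e(k[\N B])=\frac{\Vol B}{[M\cap\spn B:\Z B]}\leq\Vol B.
\end{equation}

We need two relative forms of Blichfeldt's inequality $|Q\cap M|\leq\Vol Q+\dim Q$.

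\begin{lemma}\label{lem:count}
Let $Q$ be a lattice polytope.
\begin{enumerate}
\item Let $E$ be a set of degree one lattice points that is linearly independent modulo $\spn Q$, and let $P=\conv(Q\cup E)$. Then at most $\Vol P-\Vol Q$ lattice points of $P$ lie outside $Q\cup E$.
\item Let $U$ be a nonempty union of maximal cells of a subdivision of $Q$ into lattice polytopes. Then at most $\Vol Q-\Vol U$ lattice points of $Q$ lie outside $U$. This applies in particular to any lattice polytope $U\subseteq Q$ of the same dimension as $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(1)} Triangulate $Q$ by lattice simplices $\sigma$. The simplices $\tau=\conv(\sigma\cup E)$ then triangulate $P$. The lattice points of $\tau$ other than its vertices have barycentric coordinates in $[0,1)$, so they have distinct classes in $\Gamma_\tau$. Those that are not in $\sigma$ have classes outside the subgroup $\Gamma_\sigma$. There are thus at most $\Vol\tau-\Vol\sigma$ of them, and we sum over the maximal simplices $\sigma$.

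\textit{(2)} Refine the subdivision to a lattice triangulation. Order the maximal simplices not contained in $U$ so that each shares a facet with an earlier one or with one in $U$. By (1), such a simplex $\tau$ has at most $\Vol\tau$ lattice points outside that facet. Summing gives the bound. Finally, a full-dimensional lattice polytope $U\subseteq Q$ is a cell of the regular subdivision in which its lattice points have height $0$ and the other lattice points of $Q$ have height $1$.
\end{proof}

It follows from (1) that $\Vol Q\leq\Vol Q'$ whenever $Q\subseteq Q'$, even if the dimensions differ.

\begin{definition}
A lattice polytope $Q$ is a \emph{Lawrence prism} if $M\cap\spn Q$ has a basis $b_1,\dots,b_r,w$ with $\deg b_s=1$ and $\deg w=0$, such that $Q$ is the convex hull of segments $[b_s,\,b_s+h_sw]$ with integers $h_s\geq0$. We call these segments the \emph{columns} of $Q$, and $w$ its \emph{direction}.
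\end{definition}

Such a prism has dimension $r$ and volume $\sum h_s$. Its lattice points all lie on the columns, so there are $\Vol Q+\dim Q$ of them. In the coordinates $\sum\lambda_sb_s+tw$, the cone over $Q$ is given by $\lambda_s\geq0$ and $0\leq t\leq\sum h_s\lambda_s$. The last two inequalities define faces of volume $1$. Hence
\begin{equation}\label{eq:faces}
\text{every face of $Q$ of volume at least $2$ is the convex hull of some columns.}
\end{equation}
Such a face is again a Lawrence prism with direction $w$.

Equality in Blichfeldt's inequality says that the $h^*$-polynomial has degree at most one. Batyrev and Nill classified the polytopes with this property.

\begin{theorem}[{\cite{BN07}}]\label{thm:BN}
Let $Q$ be a lattice polytope of positive dimension with $|Q\cap M|=\Vol Q+\dim Q$. Then $Q$ is a Lawrence prism, or an iterated lattice pyramid over twice a unimodular triangle.
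\end{theorem}

In the second case $Q$ has volume $4$, and each of its facets has volume $2$ or $4$.

\section{Local cohomology of seminormal monoid algebras}\label{sec:cohomology}

\begin{definition}
Let $u\in C\cap M$. A face $D$ of $C$ is a \emph{carrier} of $u$ if $u\in M_D$. A \emph{minimal carrier} is one that is minimal under inclusion. We write $D_u$ for the smallest face containing $u$.
\end{definition}

Every carrier contains $D_u$, and every face containing a carrier is a carrier. If $D_u$ is a carrier, it is therefore the only minimal one. Otherwise, consider the maximal faces that contain $u$ without carrying it. These are RUFs, and the carriers are the faces through $u$ that lie in none of them.

The next proposition is due to Bruns, Li and R\"omer \cite{BLR06} in the seminormal case. We include a proof by a splitting argument of the kind used in \cite{DMN23,HT25}.

\begin{proposition}\label{prop:cohomology}
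Let $R$ be $k[S]$ or $k[S^+]$.
\begin{enumerate}
\item For $u\in C\cap M$, let $L(u)$ be the complex with one basis vector in cohomological degree $\dim D$ for each carrier $D$ of $u$, and with differential given by an incidence function on the faces of $C$. Then $H^i_\fm(R)_{-u}\cong H^i(L(u))$.
\item If $R=k[S^+]$ and $H^i_\fm(R)_v\neq0$, then $-v\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R=k[S']$. By \cite[Theorem 6.2.5]{BH98}, the local cohomology of $R$ is computed by the complex with terms $\bigoplus_{\dim D=i}k[S'+M_D]$, whose differential consists of the inclusions multiplied by incidence signs. Its part of degree $v\in M$ has one basis vector for each face $D$ with $v\in S'+M_D$.

\textit{(1)} Suppose that $-u=s+m$ with $s\in S'$ and $m\in M_D$. Then $u+s$ lies in $\spn D\cap C=D$. As $D$ is a face, $s\in S'\cap D\subseteq M_D$, and so $u\in M_D$. The converse is clear, so the part of degree $-u$ is $L(u)$.

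\textit{(2)} Choose a prime $\ell$ for which there are no $\ell$-faces. The definition of $S^+$ gives
\begin{equation}\label{eq:split}
\tfrac1\ell S^+\cap M=S^+.
\end{equation}
In characteristic $\ell$, this is the condition for the splitting $\pi_0$ of \cite{HT25} to preserve the ring. If $\ell v\in S^+ +M_D$, then $\ell v+g\in S^+$ for some $g\in S\cap D$. Hence $\ell(v+g)\in S^+$, and $v\in S^+ +M_D$ by \eqref{eq:split}. So the complex is the same in the degrees $v,\ell v,\ell^2v,\dots$. The graded dual of $H^i_\fm(R)$ is a finitely generated $R$-module. If $H^i_\fm(R)_v\neq0$, infinitely many of the vectors $-\ell^ev$ therefore lie in a single translate of $C$. Dividing by $\ell^e$ and passing to the limit gives $-v\in C$.
\end{proof}

\begin{lemma}\label{lem:nerve}
If $H^i(L(u))\neq0$, then there are $d-i+1$ distinct minimal carriers of $u$ whose join is $C$. Conversely, if exactly one set $J$ of minimal carriers has join $C$, then $H^{d-|J|+1}(L(u))\cong k$.
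\end{lemma}

\begin{proof}
For a carrier $G$, let $L_G\subseteq L(u)$ be the subcomplex spanned by the faces containing $G$. If $G\neq C$, then $L_G$ is exact, since up to a shift it is the augmented cochain complex of a cross-section of the cone $C/\spn G$. The complex $L_C$ is $k$ in degree $d$.

For a nonempty set $J$ of minimal carriers, let $G_J$ be their join. The Mayer--Vietoris sequence
\[
\cdots\longrightarrow\bigoplus_{|J|=2}L_{G_J}\longrightarrow\bigoplus_{|J|=1}L_{G_J}\longrightarrow L(u)\longrightarrow0
\]
is exact. Indeed, the part belonging to a carrier $D$ is the augmented chain complex of the simplex whose vertices are the minimal carriers contained in $D$. The resulting spectral sequence has a single nonzero row. So $L(u)$ has the cohomology of a complex with one basis vector in degree $d-|J|+1$ for each $J$ with $G_J=C$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $H$ be a minimal carrier of $u\neq0$. Then $\Vol H-|A\cap H|\geq-\deg u$. If $H=C$, $c\geq2$ and $\delta\geq3$, the inequality is strict.
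\end{lemma}

\begin{proof}
Let $R=\CC[\N(A\cap H)]$ and $h=\dim H$. We have $u\in H\cap M_H$, and $H$ is the only face of $H$ that carries $u$. By Proposition~\ref{prop:cohomology}(1), applied to $A\cap H$, we get $H^h_\fm(R)_{-u}\neq0$. Lemma~\ref{lem:castelnuovo} and \eqref{eq:mult} now give
\[
h-\deg u\leq\delta(R)\leq\Vol H-|A\cap H|+h,
\]
and the first inequality is strict in the stated case.
\end{proof}

\section{Volumes of faces and the regularity bound}\label{sec:volumes}

By Lemma~\ref{lem:nerve}, a class in $H^i(L(u))$ lets us pass from a minimal carrier to $C$ by joining $d-i$ further minimal carriers. We will show that the difference between the volume and the number of points of $A$ drops by at most one with each join.

\subsection{Flats and ears}
The following terms are borrowed from matroid theory.

\begin{definition}
A \emph{flat} is a nonempty set $B\subseteq A$ with $A\cap\spn B=B$. We put
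\[
\psi(B)=\Vol B-|B|.
\]
An \emph{ear} over $B$ is a subset $E\subseteq A\setminus B$ that is minimal among those linearly dependent modulo $\spn B$.
\end{definition}

An ear has at least two elements. It satisfies a relation $\sum_{a\in E}n_aa\in\spn B$ with all $n_a\neq0$, which is unique up to a scalar. Let $\kappa(E)$ be the number of positive coefficients or the number of negative ones, whichever is larger. Thus $\kappa(E)\geq|E|/2$. \emph{Attaching} $E$ to $B$ produces the flat $B'=A\cap\spn{B\cup E}$, and $\dim\spn{B'}=\dim\spn B+|E|-1$.

If $D$ is a nonzero face, then $A\cap D$ is a flat, and we apply these notions to $D$ through $A\cap D$. In particular
\begin{equation}\label{eq:psiC}
\psi(C)=\delta-d.
\end{equation}

\begin{proposition}\label{prop:ear}
Let $B'$ be obtained from a flat $B$ of volume $v$ by attaching an ear $E$, and let $\kappa=\kappa(E)$. Then
\[
\Vol B'\geq\kappa v\qquad\text{and}\qquad\psi(B')\geq\psi(B)+(\kappa-1)v-|E|.
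\]
\end{proposition}

\begin{proof}
Scale the relation so that $E^+=\{a\in E\mid n_a>0\}$ has $\kappa$ elements. For $a\in E^+$ let $P_a=\conv(B\cup E\setminus\{a\})$. We claim that the $P_a$ are distinct maximal cells of a subdivision of $\conv B'$.

Assign height $1$ to the points of $E^+$, height $0$ to the other points of $B\cup E$, and a very large height to the rest of $B'$. For $a\in E^+$, there is a unique linear form $\lambda_a$ on $\spn{B'}$ that agrees with the heights on $B\cup E\setminus\{a\}$. Applying it to the relation gives
\[
n_a\lambda_a(a)=-\sum_{b\in E^+\setminus\{a\}}n_b\leq0.
\]
So $\lambda_a$ is strictly below the height at $a$, as it is at the points of large height. Thus $P_a$ is a maximal cell of the associated regular subdivision. These cells are distinct because the forms $\lambda_a$ are distinct.

Since $B$ is a flat, no point of $B'\setminus(B\cup E)$ lies in $\conv B$. We count those in $P_a$ by Lemma~\ref{lem:count}(1), and those outside all the $P_a$ by Lemma~\ref{lem:count}(2). This gives
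\[
0\leq|B'|-|B|-|E|\leq\sum_{a\in E^+}(\Vol P_a-v)+\Vol B'-\sum_{a\in E^+}\Vol P_a=\Vol B'-\kappa v,
\]
and both assertions follow.
\end{proof}

This estimate is too weak when $\kappa=1$, which happens only for ears with two elements. Example~\ref{ex:running} shows that such ears can decrease $\psi$. Once the volume is at least $3$, they do so only inside a Lawrence prism.

\begin{proposition}\label{prop:shortear}
Let $B'$ be obtained from a flat $B$ of volume $v\geq2$ by attaching an ear with two elements. Then $\Vol B'\geq v+1$ and $\psi(B')\geq\psi(B)-1$. If $v\geq3$ and $\psi(B')=\psi(B)-1$, then $\conv B'$ is a Lawrence prism, and $B'\setminus B$ is the set of all lattice points of one of its columns.
\end{proposition}

\begin{proof}
Here $\spn B$ is a hyperplane in $\spn{B'}$. If $B'$ has points on both sides of it, two such points form an ear with $\kappa=2$ that also produces $B'$. Proposition~\ref{prop:ear} then gives $\Vol B'\geq2v$ and $\psi(B')\geq\psi(B)$. So we may assume that $Q=\conv B$ is a facet of $Q'=\conv B'$.

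Let $m=|B'\setminus B|\geq2$. Applying both parts of Lemma~\ref{lem:count} to a pyramid over $Q$ with apex in $B'\setminus B$, we get
\begin{equation}\label{eq:facet}
m\leq|(Q'\setminus Q)\cap M|\leq\Vol Q'-v+1.
\end{equation}
This proves the two inequalities. Now suppose that $v\geq3$ and $\psi(B')=\psi(B)-1$. Then equality holds throughout \eqref{eq:facet}. In particular, every lattice point of $Q'\setminus Q$ is in $B'$.

We first show that $Q$ is a Lawrence prism. Delete a vertex of $Q'$ that is not in $Q$, and take the convex hull of the remaining lattice points. Repeating this, we reach a polytope $Q''$ with exactly two lattice points $a,a'$ outside $Q$. Lemma~\ref{lem:count}(2) gives $m-2\leq\Vol Q'-\Vol Q''$, so $\Vol Q''\leq v+1$. A pyramid of lattice height $h$ over $Q$ has volume $hv$. Hence $a$ and $a'$ both have height $1$, and $w=a-a'$ is a nonzero vector of degree zero in $M\cap\spn Q$.

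For a facet $\Phi$ of $Q$, let $\nu_\Phi$ be the primitive linear form on $M\cap\spn Q$ that vanishes on $\Phi$ and is nonnegative on $Q$. Extend it by $\nu_\Phi(a)=0$. The facets of $\conv(Q\cup\{a\})$ visible from $a'$ are the $\conv(\Phi\cup\{a\})$ with $\nu_\Phi(w)>0$. Therefore
\begin{equation}\label{eq:cayley}
\Vol Q''=v+\sum_{\nu_\Phi(w)>0}\nu_\Phi(w)\Vol\Phi.
\end{equation}
The sum is nonempty because $Q$ is bounded. So exactly one facet $\Phi$ has $\nu_\Phi(w)>0$, and for it $\nu_\Phi(w)=\Vol\Phi=1$. It follows that $Q\subseteq\Phi+\R_{\geq0}w$, and that the vertices $b_s$ of $\Phi$ together with $w$ form a basis of $M\cap\spn Q$. Every lattice point of $Q$ is then of the form $b_s+tw$ with $t\geq0$, so $Q$ is a Lawrence prism.

We conclude that
\[
|Q'\cap M|=(v+\dim Q)+m=\Vol Q'+\dim Q',
\]
so Theorem~\ref{thm:BN} applies to $Q'$. If $\Vol Q'=4$, then the facet $Q$ has volume $3$, which excludes the second case of that theorem. Hence $Q'$ is a Lawrence prism. By \eqref{eq:faces}, its facet $Q$ is the convex hull of all columns but one, and the last assertion follows.
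\end{proof}

Attaching an ear to a face need not produce a face. The next lemma shows that we can enlarge the result to a face at no cost.

\begin{lemma}\label{lem:closure}
Let $B$ be a flat and let $G$ be the smallest face containing it. If $B\neq A\cap G$, then $A\cap G$ contains an ear $E$ over $B$ with $\kappa(E)=|E|$. If in addition $\Vol B\geq3$, then $\psi(G)>\psi(B)$.
\end{lemma}

\begin{proof}
The sum of the points of $B$ lies in $\relint G$, so it is a combination of all points of $A\cap G$ with positive coefficients. Thus the points of $(A\cap G)\setminus B$ satisfy a nonzero relation modulo $\spn B$ with nonnegative coefficients. Choose such a relation with minimal support $E$. If a proper subset of $E$ were dependent, adding a suitable multiple of its relation would shrink the support. So $E$ is an ear, and $\kappa(E)=|E|$.

If $\Vol B\geq3$, then by Proposition~\ref{prop:ear} attaching $E$ increases $\psi$ by at least $3(|E|-1)-|E|\geq1$. We repeat this until we reach $A\cap G$.
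\end{proof}

\subsection{Joins of minimal carriers}\label{sec:joins}
In this subsection we fix $u\in C\cap M$ such that $D_u$ is not a carrier of $u$. Then $M_{D_u}\neq M\cap\spn{D_u}$, so $\Vol D_u\geq2$ by \eqref{eq:mult}.

\begin{lemma}\label{lem:earexists}
Let $H$ be a minimal carrier of $u$.
\begin{enumerate}
\item If $G$ is a face containing $D_u$ but not $H$, then $A\cap H$ contains an ear over $G$.
\item We have $\Vol H\geq3$. If $\dim H\geq\dim D_u+2$, then $\Vol H\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(1)} Write $u=\sum_{a\in A\cap H}n_aa$ with $n_a\in\Z$. The proper face $G\cap H$ of $H$ is not a carrier, so $n_a\neq0$ for some $a\notin G$. Since $u\in G$, the set $(A\cap H)\setminus G$ is dependent modulo $\spn G$.

\textit{(2)} By (1) and Lemma~\ref{lem:closure}, we can pass from $A\cap D_u$ to $A\cap H$ by attaching a nonempty sequence of ears. We start with volume at least $2$. By Propositions \ref{prop:ear} and \ref{prop:shortear}, every ear increases the volume, and an ear with three or more elements at least doubles it. So $\Vol H\geq3$. If equality holds, there is a single ear and it has two elements, so $\dim H=\dim D_u+1$.
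\end{proof}

\begin{lemma}\label{lem:column}
Let $G\supseteq D_u$ be a face such that $\conv(A\cap G)$ is a Lawrence prism. Suppose that a column $K$ contains two consecutive lattice points that lie in $A$. Then the smallest face containing $D_u$ and $K$ is a carrier of $u$ of dimension at most $\dim D_u+1$.
\end{lemma}

\begin{proof}
Let $w$ be the direction of the prism. By \eqref{eq:faces}, $D_u$ is spanned by columns, and $w\in\spn{D_u}$. So $D_u$ and $K$ span a face $D$ of dimension at most $\dim D_u+1$. The end points of the columns are vertices of the prism, hence belong to $A$. Therefore $u\in M\cap\spn{D_u}=M_{D_u}+\Z w$. By assumption $w\in M_D$, so $u\in M_D$.
\end{proof}

\begin{proposition}\label{prop:join}
Let $G$ be a carrier and $H$ a minimal carrier of $u$, with $\Vol G\geq\Vol H$. Then
\[
\psi(G\vee H)\geq\psi(G)-1.
\]
If equality holds, then $\dim(G\vee H)=\dim G+1$, and $G\vee H$ is the cone over a Lawrence prism.
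\end{proposition}

\begin{proof}
We build a chain of faces $G=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_N=G\vee H$. If $G_t$ does not contain $H$, choose an ear $E\subseteq A\cap H$ over $G_t$ by Lemma~\ref{lem:earexists}(1). Let $B$ be the flat obtained by attaching it, and let $G_{t+1}$ be the smallest face containing $B$.

Consider one step, and put $v=\Vol G_t$. Then $v\geq\Vol H\geq3$. Suppose that $|E|\geq3$. Then $E$ spans at least two dimensions modulo $\spn{D_u}$, so $v\geq\Vol H\geq4$ by Lemma~\ref{lem:earexists}(2). Proposition~\ref{prop:ear} gives
\[
\psi(B)-\psi(G_t)\geq4\left(\left\lceil|E|/2\right\rceil-1\right)-|E|\geq0.
\]
If $|E|=2$, then $\psi(B)\geq\psi(G_t)-1$ by Proposition~\ref{prop:shortear}. In both cases, Lemma~\ref{lem:closure} shows that either $B=A\cap G_{t+1}$ or $\psi(G_{t+1})>\psi(B)$. Thus $\psi(G_{t+1})\geq\psi(G_t)$ unless
\begin{equation}\label{eq:bad}
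|E|=2,\qquad B=A\cap G_{t+1},\qquad\psi(G_{t+1})=\psi(G_t)-1.
\end{equation}
If \eqref{eq:bad} never occurs, then $\psi(G\vee H)\geq\psi(G)$ and we are done.

Suppose that \eqref{eq:bad} occurs at step $t$. By Proposition~\ref{prop:shortear}, $G_{t+1}$ is the cone over a Lawrence prism, and $E$ lies on a column $K$ all of whose lattice points are in $A$. The face $H$ contains two points of $K$, so it contains $K$. It also contains $D_u$. Lemma~\ref{lem:column} and the minimality of $H$ now give $\dim H\leq\dim D_u+1$. The face $G_1$ contains $D_u$ and a point of $H$ outside $\spn{D_u}$, so it already contains $H$. Hence $N=1$ and $t=0$, and all the assertions follow from \eqref{eq:bad}.
\end{proof}

\subsection{Proof of the regularity bound}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Put $r=d-i+1$. By Proposition~\ref{prop:cohomology}(1) and Lemma~\ref{lem:nerve}, there are distinct minimal carriers $H_1,\dots,H_r$ of $u$ with join $C$. In particular $u\neq0$. If $r=1$, then $H_1=C$ and $i=d$, and both assertions follow from Lemma~\ref{lem:first} and \eqref{eq:psiC}.

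Assume that $r\geq2$. Then $D_u$ is not a carrier, so Section~\ref{sec:joins} applies. Number the $H_s$ so that $H_1$ has the largest volume, and put $G_s=H_1\vee\dots\vee H_s$. Then $\Vol G_s\geq\Vol H_1\geq\Vol H_{s+1}$. So $\psi(G_{s+1})\geq\psi(G_s)-1$ by Proposition~\ref{prop:join}. Together with Lemma~\ref{lem:first} this gives
\begin{equation}\label{eq:final}
\delta-d=\psi(C)\geq\psi(H_1)-(r-1)\geq-\deg u-(d-i),
\end{equation}
that is, $i-\deg u\leq\delta$.

It remains to show that equality forces $\delta\leq2$ when $r\geq2$. If equality holds in \eqref{eq:final}, then it holds in every application of Proposition~\ref{prop:join}. Hence $\dim H_1=d-(r-1)=i$, the face $G_2$ is the cone over a Lawrence prism, and
\[
\delta=\dim H_1-\deg u=\dim H_1+\psi(H_1).
\]
By \eqref{eq:faces}, both $D_u$ and $H_1$ are spanned by columns. The face $D_u$ has $\dim D_u-1$ columns, and $H_1$ has $m=\dim H_1-\dim D_u$ further ones. Since $u\in\relint D_u$, its coordinate $\lambda_s$ is a positive integer for each column of $D_u$. So $\deg u\geq\dim D_u-1$, and
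\begin{equation}\label{eq:upper}
\delta\leq m+1.
\end{equation}
On the other hand, the prism $\conv(A\cap H_1)$ has $\Vol H_1+\dim H_1-1$ lattice points. Exactly $\delta-1$ of them are therefore missing from $A$.

Suppose that $m\geq2$. By Lemma~\ref{lem:column} and the minimality of $H_1$, every column of $H_1$ of positive length has a missing point. There is such a column in $D_u$, as $\Vol D_u\geq2$. Each of the $m$ other columns also has positive length. Indeed, if one of them were a single point $b_s$, then $b_s$ could not occur in an expression of $u$ in terms of $A\cap H_1$, because $\lambda_s(u)=0$. Omitting that column would then give a smaller carrier. Thus $\delta-1\geq m+1$, contradicting \eqref{eq:upper}. So $m=1$ and $\delta\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:cohomology}(2) and Theorem~\ref{thm:vanishing}, we have $\reg k[S^+]\leq\delta$, with strict inequality if $c\geq2$ and $\delta\geq3$. Now let $S=S^+$. If $c=0$, then $\reg R=0<\delta$. If $c=1$, then $R$ is a hypersurface and $\reg R=e(R)-1=\delta$. If $c\geq2$, then $\reg R\geq1$, which gives equality for $\delta=1$. Finally, a standard graded domain of regularity $1$ over an algebraically closed field has $\delta=1$ by \cite{EG84}. Extending the field, we see that equality also holds for $\delta=2$.
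\end{proof}

The proof of Lemma~\ref{lem:castelnuovo} bounds the contribution of top local cohomology by $\lceil(e(R)-1)/c\rceil$. The next example shows that the lower local cohomology modules can exceed this bound.

\begin{example}\label{ex:long}
In Example~\ref{ex:running}, replace $b_1$ and $b_1+w$ by degree one points $y_1,\dots,y_m$ and $z_1,\dots,z_m$, subject only to the relation $\sum y_t-\sum z_t=w$. Then $d=2m+r$ and $c=r$. The point $u=b_0+w$ again has $r$ minimal carriers, and only the set of all of them has join $C$. By Lemma~\ref{lem:nerve}, $H^{2m+1}_\fm(k[S^+])_{-u}\neq0$, so $\reg k[S^+]\geq2m$.

For $r=1$ the ring $k[S]$ is a hypersurface of degree $2m+1$. As in \eqref{eq:cayley}, each further column adds the volume of the projection along $w$, which is $m$. So $e(k[S])=(r+1)m+1$, and Castelnuovo's bound is $m+\lceil m/r\rceil$. This is less than $2m$ whenever $m,r\geq2$.
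\end{example}

\section{Regularity of \texorpdfstring{$F$}{F}-split unions}\label{sec:unions}

In this section we prove Theorem~\ref{thm:unions} and Corollary~\ref{cor:facerings}. Gruson, Lazarsfeld and Peskine \cite{GLP83} bound the regularity of a curve by a complex that is only exact away from the curve. A Frobenius splitting makes this possible in every dimension. The surjectivity behind the following lemma is due to Singh and Walther \cite{SW07}; see \cite{DDM21} for related applications of it.

\begin{lemma}\label{lem:complex}
Let $T$ be a standard graded polynomial ring over a perfect field of characteristic $p>0$, and let $\fa$ be a homogeneous ideal such that $T/\fa$ is $F$-split. Let $\cdots\to K_1\to K_0=T$ be a finite complex of finitely generated graded free modules with $H_0(K)=T/\fa$, which is exact outside $V(\fa)$. If each $K_s$ is generated in degrees at most $s+r$, then $\reg T/\fa\leq r$.
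\end{lemma}

\begin{proof}
Put $N=H^i_\fm(T/\fa)$, and let $N_e$ be the submodule generated by $F^e(N)$. As $N$ is Artinian, $N_e=N_{e+1}$ for some $e$. For $\eta\in N$, write $F^e(\eta)=\sum f_jF^{e+1}(\eta_j)$. Applying a splitting $\phi$ of $F^e$ gives $\eta=\sum\phi(f_j)F(\eta_j)$. So $N_1=N$, and then $N_e=N$ for all $e$. The map $F^e$ on $T/\fa$ factors through $T/\fa^{[p^e]}$. Hence the natural map $H^i_\fm(T/\fa^{[p^e]})\to N$ is surjective for all $e$.

The homology of $K$ is supported on $V(\fa)$. In the derived category we therefore have
\[
H_0(K)=H^0(\mathbf R\Gamma_\fa K)=\varinjlim_e\Hom(T/\fa^{[p^e]},K).
\]
So for large $e$ the natural map $T/\fa^{[p^e]}\to T/\fa$ factors through $K$. It follows that the graded map $H^i_\fm(K)\to N$ is surjective. If $T$ has $n$ variables, then $H^i_\fm(K)$ is a subquotient of $K_{n-i}\otimes H^n_\fm(T)$, which vanishes in degrees above $r-i$.
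\end{proof}

Applying the lemma to a tensor product of minimal free resolutions gives
\begin{equation}\label{eq:subadditive}
\reg T/(I+J)\leq\reg T/I+\reg T/J
\end{equation}
whenever $T/(I+J)$ is $F$-split. For squarefree monomial ideals this is a theorem of Kalai and Meshulam \cite{KM06}.

\begin{proof}[Proof of Theorem \ref{thm:unions}]
Let $d=\dim R$, and write $R$ as a quotient of a standard graded polynomial ring $T$. Order the components so that each one after the first meets the union of the earlier ones in dimension $d-1$. Let $J\subseteq T$ be the ideal of the last component and $I$ the ideal of the union of the others. A splitting is compatible with the minimal primes and with their intersections and sums \cite[Section 1.2]{BK05}, so $T/I$ and $T/(I+J)$ are $F$-split.

Put $\delta_1=\delta(T/I)$ and $\delta_2=\delta(T/J)$. By induction on the number of components, $\reg T/I\leq\delta_1$ and $\reg T/J\leq\delta_2$. This forces $\delta_1,\delta_2\geq1$, because a ring of regularity $0$ is a polynomial ring. Let $T'$ be the quotient of $T$ by the linear forms in $I+J$, and let $n'=\dim T'\geq d-1$. Multiplicities add, so counting linear forms gives
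\[
\delta(R)=\delta_1+\delta_2+n'-d\geq\max\{\delta_1,\delta_2\}.
\]
In view of the exact sequence $0\to R\to T/I\oplus T/J\to T/(I+J)\to0$, it suffices to prove that
\begin{equation}\label{eq:goal}
\reg T/(I+J)\leq\delta_1+\delta_2+n'-d-1.
\end{equation}
If $n'=d-1$, then $T/(I+J)=T'$ has regularity $0$. If $n'\geq d+1$, then \eqref{eq:goal} follows from \eqref{eq:subadditive}.

Suppose that $n'=d$. Then $\fa=(I+J)T'$ has height one, so $\fa\subseteq gT'$ for a form $g$ of degree $\gamma\geq1$. Tensor the minimal free resolutions of $T/I$ and $T/J$ with $T'$. In each of them, divide the first differential by $g$ and lower the degrees of all terms but the zeroth by $\gamma$. Call the resulting complexes $P$ and $P'$. Let $K$ be obtained from $P\otimes P'$ by multiplying the first differential by $g$ and raising the degrees of all terms but the zeroth by $\gamma$.

Then $H_0(K)=T'/\fa$. Outside $V(\fa)$ the form $g$ is invertible and, locally, one of the two resolutions is split exact. So $K$ is exact outside $V(\fa)$. For $s,t\geq1$, the summand of $K_{s+t}$ coming from $P_s\otimes P'_t$ is generated in degrees at most $s+t+\delta_1+\delta_2-\gamma$. The summands coming from $P_s\otimes P'_0$ and $P_0\otimes P'_t$ are generated in degrees at most $s+\delta_1$ and $t+\delta_2$. Lemma~\ref{lem:complex} therefore applies with $r=\delta_1+\delta_2-1$, which proves \eqref{eq:goal}.
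\end{proof}

We recall the definition of a toric face ring from \cite{IR07}. One is given a rational pointed fan and, for each cone $D$, an affine monoid $S_D$ spanning $D$, such that $S_D\cap D'=S_{D'}$ for every face $D'$ of $D$. The ring has a basis of monomials $x^u$ with $u\in\bigcup S_D$. The product $x^ux^v$ is $x^{u+v}$ if $u$ and $v$ lie in a common cone, and $0$ otherwise. We call the ring standard graded if it has a grading for which it is generated by monomials of degree one.

\begin{proof}[Proof of Corollary \ref{cor:facerings}]
The quotients of $R$ by its minimal primes are the rings $k[S_D]$ for the maximal cones $D$. They are seminormal, so they satisfy \eqref{eq:EG} by Theorem~\ref{thm:main}. Both sides of \eqref{eq:EG} are unchanged by field extension, so we may assume that $k$ is a prime field.

Let $k=\mathbb F_p$. No $S_D$ has a $p$-face, so \eqref{eq:split} holds for each $S_D$, in its own lattice, with $\ell=p$. The splittings $\pi_0$ of the rings $k[S_D]$ therefore glue. Explicitly, sending $x^u$ to $x^{u/p}$ if $u/p\in\bigcup S_D$, and to $0$ otherwise, defines a Frobenius splitting of $R$. Theorem~\ref{thm:unions} now applies.

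Let $k=\mathbb Q$. The ring $R$ is defined over $\Z$, and its reduction modulo a large prime $p$ has the same graded Betti numbers. For large $p$ there are no $p$-faces, so the previous case finishes the proof.
\end{proof}

Theorem~\ref{thm:unions} reduces the bound for all $F$-split rings connected in codimension one to the following question, which Theorem~\ref{thm:main} answers for monoid algebras.

\begin{question}
Does every standard graded $F$-split domain over an algebraically closed field satisfy \eqref{eq:EG}?
\end{question}

\end{document}
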